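\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
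\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\pH}{{}^p\mathcal{H}}
\renewcommand{\SS}{\operatorname{SS}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Singular Supports, 1-forms, and Twisted Cohomology Jump Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 32S60, 14F35; secondary 14F10, 14C30}
\keywords{Singular support, cohomology jump loci, holomorphic one-form, large local system}

\begin{abstract}
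Dutta, Hao and Liu proved that, on a complex Abelian variety, the 1-forms meeting the singular support of a constructible complex are exactly the holomorphic directions of its cohomology jump loci. We extend this equality to all bounded constructible complexes on all smooth projective varieties carrying a large semisimple local system, after twisting the complex by a suitable local system. Neither ``large'' nor ``semisimple'' can be dropped from the hypothesis. On such a variety, the untwisted equality holds for all perverse sheaves if and only if the Albanese map contracts no Abelian variety. As an application, the 1-forms with zeros on these varieties are detected by the Aomoto complexes of a single local system.
\end{abstract}

\maketitle

\section{Introduction}

We ask how much of the singular support of a constructible complex can be recovered from its cohomology with local coefficients. For Abelian varieties an answer was given by Dutta, Hao and Liu \cite{DHL24}, building on the generic vanishing theory of Green--Lazarsfeld \cite{GL87}, Schnell \cite{Sch15} and Weissauer \cite{Wei16}. Both sides of their formula make sense on any smooth complex projective variety $X$.

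\begin{definition}
Let $\sF\in D^b_c(X)$, and let $\Char^0(X)$ be the identity component of the group of rank one local systems. Set
\begin{align*}
\sV(X,\sF)&\coloneqq\{\kappa\in\Char^0(X)\mid H^*(X,\sF\otimes\kappa)\neq0\},\\
W(X,\sF)&\coloneqq\{\omega\in H^0(X,\Omega^1_X)\mid \omega(x)\in\SS(\sF)\text{ for some }x\in X\}.
\end{align*}
The jump locus $\sV(X,\sF)$ is a finite union of translated subtori \cite{Sch15}. We write $\sT(X,\sF)\subseteq H^0(X,\Omega_X^1)$ for the union of the $(1,0)$-parts of their tangent spaces.
\end{definition}

In this notation, \cite[Theorem 1.2]{DHL24} says that on an Abelian variety $A$,
\begin{equation}\label{eq:DHL}
W(A,\sF)=\sT(A,\sF)\qquad\text{for all }\sF\in D^b_c(A).
\end{equation}
On an arbitrary $X$ one only has $\sT(X,\sF\otimes\bL)\subseteq W(X,\sF)$ for every local system $\bL$. Recall that a local system is \textsl{large} if it has infinite monodromy on the normalisation of every irreducible curve in $X$. Large semisimple local systems exist on Abelian varieties, on compact quotients of bounded symmetric domains, and on all varieties finite over products of these. Our main result is the following.

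\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety carrying a large semisimple local system. For every $\sF\in D^b_c(X)$ there is a semisimple local system $\bL$ on $X$ such that
\[W(X,\sF)=\sT(X,\sF\otimes\bL).\]
In particular, $W(X,\sF)$ is a finite union of linear subspaces.
\end{theorem}

On an Abelian variety $\bL$ is a sum of characters, so the twist only translates the jump loci and we get back \eqref{eq:DHL}. We deduce Theorem \ref{thm:main} from \eqref{eq:DHL} and the next statement, whose proof takes up most of the paper.

\begin{theorem}\label{thm:detect}
Let $X$ be as in Theorem \ref{thm:main} and let $\sF\in D^b_c(X)$. If $H^*(X,\sF\otimes\bL)=0$ for every local system $\bL$, then $\sF=0$.
\end{theorem}

\begin{remark}
Both theorems fail if the large local system is not required to be semisimple (Example \ref{ex:kuga}).
\end{remark}

The set $W(X)\coloneqq W(X,\C_X)$ consists of the 1-forms with a zero. One part of the question in \cite[Remark 1.9]{DHL24} asks whether $W(X)$ is the closure of $\bigcup_\bL\sT(X,\bL)$. It was motivated by Kotschick's conjecture, which has since been disproved \cite{SW26}. The answer is negative in general: Corr\^ea, Koll\'ar, Schreieder and Wang constructed a fivefold on which every 1-form has a zero, although the Aomoto complex $(H^\bullet(X,\bL),\wedge\omega)$ is exact for all $\omega\ne0$ and all semisimple $\bL$ \cite[Theorem 3]{CKSW26}. So largeness cannot be dropped either. Under our hypothesis the answer is positive.

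\begin{corollary}\label{cor:aomoto}
Let $X$ be as in Theorem \ref{thm:main}. There is a semisimple local system $\bL$ such that a holomorphic 1-form $\omega$ has no zeros if and only if $(H^\bullet(X,\bL),\wedge\omega)$ is exact. In particular, $X$ fibres smoothly over the circle if and only if it has a holomorphic 1-form without zeros.
\end{corollary}

\subsection{The untwisted equality}
For perverse sheaves we can say exactly when \eqref{eq:DHL} holds as it stands.

\begin{theorem}\label{thm:untwisted}
Let $X$ be as in Theorem \ref{thm:main}. The following are equivalent:
\begin{enumerate}
\item $W(X,\sP)=\sT(X,\sP)$ for every perverse sheaf $\sP$ on $X$;
\item every morphism from an Abelian variety to a fibre of the Albanese map of $X$ is constant.
\end{enumerate}
\end{theorem}

Here perverse sheaves cannot be replaced by arbitrary complexes (Example \ref{ex:fake}).

To prove Theorem \ref{thm:detect}, we lift $\sF$ to the spectral variety of a Higgs bundle. This variety has many 1-forms, and twisting the lift by a local system amounts to twisting $\sF$ by one of higher rank. The lift is modelled on the complexes of homomorphisms between deformation quantisation modules of Kashiwara--Schapira \cite{KS12}. Deng and Wang \cite{DW24} used multivalued 1-forms in a related way at the level of cycles. The directions not seen by the new 1-forms are controlled by a period map, as in Eyssidieux's work on the Shafarevich conjecture \cite{Eys04}. We obtain the discreteness of its monodromy by the method of de Jong--Esnault \cite{dJE24}.

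\subsection*{Convention}
Local systems have finite rank, and $h^i$ denotes the dimension of hypercohomology. Coefficients are in $\C$ unless we specify the field $\bK=\bigcup_k\C((\hbar^{1/k}))$. Since $\bK$ is abstractly isomorphic to $\C$, results on $\C$-sheaves apply to $\bK$-sheaves. Until \S\ref{sec:examples}, $X$ is a smooth projective variety of dimension $n$ with Albanese map $a$, and $\rho$ is a large semisimple local system of rank $N$ on $X$.

\section{Preliminaries}

\subsection{Vanishing cycles and perverse sheaves}
We refer to \cite{MS22} for background. For a holomorphic 1-form $\omega$, the vanishing cycles of its local primitives glue to a functor $\phi_\omega$, which we normalise to preserve perverse sheaves. It commutes with proper direct images and with twists by local systems, and it preserves Euler characteristics by Kashiwara's index theorem. The support of $\phi_\omega\sF$ is $\{x\mid\omega(x)\in\SS(\sF)\}$ \cite{Mas01}. Applying \eqref{eq:DHL} to $Ra_*\sF$, we obtain
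\begin{equation}\label{eq:phi}
\omega\in W(X,\sF)\iff\phi_\omega\sF\ne0,\qquad
\omega\in\sT(X,\sF)\iff Ra_*\phi_\omega\sF\ne0.
\end{equation}

\begin{lemma}\label{lem:morse}
Let $g\colon Z\to T$ be a holomorphic map from an irreducible projective variety to a complex manifold, and let $\sP$ be a perverse sheaf on $Z$. There are finitely many irreducible subvarieties $S\subseteq g(Z)$ and perverse sheaves $\sP_S$, each supported on a fibre of $g$, such that
\[\CC\big(\pH^jRg_*(\sP\otimes\bL)\big)=\sum_S h^j(\sP_S\otimes\bL)\,T^*_ST\]
for all $j$ and all local systems $\bL$ on $Z$. Up to a shift, $\sP_{g(Z)}$ is the restriction of $\sP$ to a general fibre.
\end{lemma}

\begin{proof}
Choose Whitney stratifications adapted to $\sP$ and $g$. For each stratum of $g(Z)$, with closure $S$, choose a holomorphic germ $f$ with a stratified Morse critical point $t$ on that stratum. Then $\sP_S\coloneqq\phi_{f\circ g}\sP$ is supported on $g^{-1}(t)$. The formula follows because $(\phi_f\,\cdot\,)_t$ is t-exact and computes the multiplicity of $T^*_ST$. The last assertion follows from local triviality over the open stratum.
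\end{proof}

\begin{theorem}[{\cite[Theorem 1.3]{DW24}}]\label{thm:DW}
Every perverse sheaf on $X$, and hence on any variety finite over $X$, has non-negative Euler characteristic.
\end{theorem}

\begin{theorem}[\cite{Sch15,Wei16}]\label{thm:simple}
Let $\sQ$ be a simple perverse sheaf on an Abelian variety $A$. Then $\sQ\simeq\kappa_0\otimes q^*\sQ'[b]$, where $\kappa_0$ is a character, $q\colon A\to A/B$ is the quotient by an Abelian subvariety of dimension $b$, and $\sQ'$ is perverse with $\chi(\sQ')>0$. The locus $\sV(A,\sQ)$ is the coset of codimension $2b$ of those $\kappa$ for which $\kappa\kappa_0$ is trivial on $B$. For general $\kappa$ in this coset, the lowest degree of $H^*(A,\sQ\otimes\kappa)$ is $-b$.
\end{theorem}

\subsection{Higgs bundles and rigid subvarieties}
By a Higgs bundle we mean a polystable one with vanishing Chern classes. We use the following facts \cite{Sim92,Sim94}. Higgs bundles correspond to semisimple local systems, compatibly with pullbacks and tensor products, and the correspondence is a homeomorphism of moduli spaces. Those with nilpotent Higgs field form a compact set. Every connected component of the moduli space contains a polarised complex variation of Hodge structure (VHS).

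The \textsl{spectral variety} $\Sigma\subset T^*X$ of a Higgs bundle is its support as a $\Sym T_X$-module. The projection $p\colon\Sigma\to X$ is finite. Let $\lambda$ be the tautological 1-form on $T^*X$.

\begin{definition}
An irreducible subvariety $Z\subseteq X$ is \textsl{rigid} if every Higgs bundle of rank at most $N$ on $X$ has nilpotent Higgs field after pullback to a resolution of $Z$.
\end{definition}

Subvarieties of rigid subvarieties are rigid.

\begin{lemma}\label{lem:sheet}
There are a Higgs bundle $(E,\theta)$ and an irreducible component $\Sigma_0$ of its spectral variety, dominating $X$, with the following property. If $\lambda$ vanishes on an irreducible subvariety $Z_0\subseteq\Sigma_0$, then $p(Z_0)$ is rigid. In particular, $\theta$ is not nilpotent on any non-rigid subvariety.
\end{lemma}

\begin{proof}
The coefficients of characteristic polynomials lie in the finite dimensional space $\bigoplus_{j\le N}H^0(X,\Sym^j\Omega^1_X)$. Hence there is a finite direct sum $(E',\theta')$ of Higgs bundles such that $Z$ is rigid as soon as $\theta'$ is nilpotent on $Z$. Choose a generically finite surjection $X'\to X$, with $X'$ smooth and projective, on which the eigenvalues $\eta_1,\dots,\eta_m$ of $\theta'$ become sections of the pullback of $\Omega^1_X$.

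Since $\Alb(X')$ has only countably many Abelian subvarieties, a very general combination $\eta=\sum t_j\eta_j$ vanishes on a subvariety of $X'$ only if all the $\eta_j$ do. Take $(E,\theta)=\bigotimes_j(E',t_j\theta')$, and let $\Sigma_0$ be the image of $\eta\colon X'\to T^*X$.
\end{proof}

We fix $(E,\theta)$, $\Sigma$ and $\Sigma_0$ from now on, and put $e=\rk E$. The proof of the next proposition adapts the arguments of \cite{dJE24} and the counting of companions in \cite{EG18}.

\begin{proposition}\label{prop:VHS}
There is a polarised real VHS $\bV$ on $X$, with a trivial summand of rank one, having the following property. Let $f\colon Y\to X$ be a morphism from a smooth projective variety with rigid image. Then $f^*\bV_\C$ contains $f^*\rho$, and the $\Z$-span of its monodromy group is discrete. Consequently, the period map of $\bV$ is finite on the normalisation of every rigid subvariety.
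\end{proposition}

\begin{proof}
In each rank at most $N$, the image of $f^*$ on Betti moduli spaces is a relatively compact constructible subset of an affine variety. So it is finite, and $f^*$ is constant on connected components. Let $I$ be the finite set of irreducible constituents of these pullbacks. It is stable under $\mathrm{Aut}(\C)$, so its members have algebraic traces.

\medskip
\textbf{Step 1:} These traces are algebraic integers. Fix a prime $\ell'$. Choose irreducible local systems $\bL_i$ of rank at most $N$ whose pullbacks contain all members of $I$. After twisting by $\Char^0(X)$ we may assume that their determinants have finite order. Let $M_i$ be an irreducible component through $\bL_i$ of the moduli space of irreducible local systems with that determinant. For one large prime $\ell$, choose on each $M_i$ an $\overline{\mathbb F}_\ell$-point at which the reduced moduli space is smooth over $\Z$. Then choose a good reduction of $f$ over a finite field, of characteristic prime to $\ell\ell'$ and to the orders of these residual monodromy groups.

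By the argument of \cite[\S2.2]{dJE24}, which rests on de Jong's conjecture as proved by Gaitsgory, each chosen point lifts to a $\overline\Z_\ell$-point of $M_i$ that descends to a lisse sheaf on the reduction of $X$ over a finite field. The pullbacks of these sheaves to $Y$ have altogether $|I|$ distinct geometrically irreducible constituents. Take their $\ell'$-adic companions \cite{Dri12}. Companions commute with pullback, constant twists and extension of the finite field, and they preserve irreducibility. So the pullbacks of the companions also have $|I|$ distinct geometrically irreducible constituents. As topological local systems, these are $\ell'$-adically integral and belong to $I$, once we identify $\overline\Q_{\ell'}$ with $\C$. Hence they exhaust $I$. As $I$ is Galois stable and $\ell'$ is arbitrary, the claim follows.

\medskip
\textbf{Step 2:} Choose a complex VHS $\bV_c$ in each connected component $c$ of the rank $N$ moduli space, and put $\bV_\C=\C\oplus\bigoplus_c(\bV_c\oplus\overline{\bV}_c)$. Then $f^*\bV_\C$ contains $f^*\rho$. Since $\mathrm{Aut}(\C)$ permutes the components, the traces of $f^*\bV_\C$ are rational, hence integers. The trace form is non-degenerate on the semisimple algebra spanned by the monodromy, which gives discreteness. Finally, a curve contracted by a period map with discrete monodromy has finite monodromy, and this is impossible because $\rho$ is large.
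\end{proof}

We also write $\bV$ for $\bV_\C$, and put $r=\rk\bV$.

\section{Perverse sheaves on rigid subvarieties}

\subsection{Positivity}
Arapura and Wang \cite{AW25} showed that the intersection number below is non-negative. We need strict positivity.

\begin{lemma}\label{lem:curv}
Let $\bD$ be a period domain, $\Gamma$ a torsion-free discrete group acting on it, and $S\subset T=\Gamma\backslash\bD$ a compact irreducible horizontal subvariety. Then $T^*_ST\cdot T^*_TT>0$.
\end{lemma}

\begin{proof}
Let $d=\dim S$. The number is the degree of $c_d$ of the Nash cotangent bundle. The Hodge metric is smooth on the pullback of this bundle to a resolution of the Nash blowup. So it suffices to show that the Chern form $c_d(\Omega^1_S)$ is positive on the smooth locus of $S$.

Take an orthonormal tangent frame at a smooth point. Let $\theta_1,\dots,\theta_d$ be the corresponding components of the Higgs field; they commute. Let $\mathrm{II}_{ik}=\mathrm{II}_{ki}$ be the second fundamental form of $T_S$ in the horizontal bundle. By Griffiths' curvature formula, the negative of the curvature tensor of $T_S$ is
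\[Q_{ijkl}=\tr\big([\theta_i,\theta_j^*][\theta_k,\theta_l^*]\big)+\langle \mathrm{II}_{ik},\mathrm{II}_{jl}\rangle.\]
The first term is symmetric in $i$ and $k$ by the Jacobi identity. In the exterior algebra on $x_i,\bar x_i,y_i,\bar y_i$, put $q=\sum Q_{ijkl}\,x_i\bar x_jy_k\bar y_l$. We must show that $q^d$ is a positive multiple of $v=\prod_i x_i\bar x_iy_i\bar y_i$.

We write $q$ as a Gaussian average, as in the Hubbard--Stratonovich transformation. Let $\xi$ be a standard Gaussian Hermitian endomorphism of the fibre of the VHS, and let $\zeta$ be an independent standard complex Gaussian normal vector. The matrix $h_{ij}=\tr(\xi[\theta_i,\theta_j^*])$ is Hermitian and $\beta_{ik}=\langle\mathrm{II}_{ik},\zeta\rangle$ is symmetric. Set
\[w=\sum_{i,j} h_{ij}(x_i\bar x_j+y_i\bar y_j)+\sum_{i,k}(\beta_{ik}x_iy_k+\bar\beta_{ik}\bar y_k\bar x_i).\]
The symmetry in $i,k$ kills the terms of $\mathbb E(w^2)$ involving only $x,\bar x$ or only $y,\bar y$. Hence $\mathbb E(w^2)=2q$, and
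\[(2d-1)!!\,(2q)^d=\mathbb E(w^{2d})=(2d)!\;\mathbb E\det\begin{pmatrix}h&\beta\\-\bar\beta&\bar h\end{pmatrix}v.\]
The matrix is quaternionic, so its determinant is non-negative. The determinant equals $1$ when $\zeta=0$ and $\xi$ is the Hodge grading operator, since then $h$ is minus the identity. So the expectation is positive.
\end{proof}

\begin{proposition}\label{prop:positive}
\begin{enumerate}
\item Let $Z$ be a normal projective variety finite over $X$, and let $g\colon Z\to\Gamma\backslash\bD$ be a horizontal map, with $\Gamma$ as above. Let $\sP$ be perverse on $Z$, and let $\sP'$ be its restriction to a general fibre, shifted to be perverse. Then $\chi(\sP)\ge\chi(\sP')$.
\item A non-zero perverse sheaf supported on a union of rigid subvarieties of $X$ has positive Euler characteristic.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:morse} and Kashiwara's index theorem, $\chi(\sP)=\sum_S\chi(\sP_S)\,(T^*_ST\cdot T^*_TT)$. So (1) follows from Theorem \ref{thm:DW} and Lemma \ref{lem:curv}. For (2) we may assume the sheaf is simple and lift it to the normalisation of its support. After a finite \'etale cover the monodromy of $\bV$ is torsion-free. Now apply (1) to its period map, which is finite.
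\end{proof}

\subsection{Asymptotic vanishing}

\begin{proposition}\label{prop:rigidvan}
Let $\sP$ be a perverse sheaf supported on a rigid subvariety $Z$. Then $h^i(\sP\otimes\bV^{\otimes m})=o(r^m)$ for all $i\neq0$.
\end{proposition}

\begin{proof}
Let $(H,\vartheta)$ be the Higgs bundle of $\bV$. View a coherent algebraic sheaf $G$ on $T^*X$ as a $\Sym T_X$-module, and define, using the Higgs complex,
\[\delta^i(G)\coloneqq\limsup_{m\to\infty}\ r^{-m}\,h^{i+n}\big(X,\Omega_X^\bullet\otimes G\otimes H^{\otimes m}\big)\in[0,\infty].\]
These numbers vanish for $|i|>n$, they satisfy the inequalities given by long exact sequences, and $\delta^i(G\otimes H)=r\,\delta^i(G)$.

We use the following d\'evissage. Suppose that $\delta^i(G_0\otimes\sA)$ is zero (resp.\ finite) for all $i\geq i_0$ and all line bundles $\sA$ on $X$. Then the same holds for every $G$ with $\Supp G\subseteq\Supp G_0$. Indeed, such a $G\ne0$ receives a non-zero map from some $G_0\otimes\sA$. So it is an iterated extension of quotients of such sheaves, and we conclude by descending induction on $i$.

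The \textsl{base} of $G$ is the closure of the projection of its support to $X$. Call $G$ \textsl{admissible} if it is supported on $\Lambda=\bigcup_ST^*_SX$ for a Whitney stratification of a closed subset of $Z$. By Proposition \ref{prop:VHS} we may, and always do, refine the stratification so that $\vartheta$ is injective on the tangent spaces of the strata. We prove the following for all $G$ with base of dimension at most $k$.
\begin{itemize}
\item[$(a_k)$] If $G$ is admissible, then $\delta^i(G)$ is finite, is zero for $i>0$, and is unchanged by twisting with line bundles.
\item[$(b_k)$] If $G$ is supported on $\Lambda|_D$, where $D\subset X$ is a smooth hypersurface transversal to the strata, then $\delta^i(G)=0$ for all $i$.
\end{itemize}
The statement $(b_{-1})$ is trivial.

\medskip
\textbf{Step 1:} $(b_{k-1})$ implies $(a_k)$. We may assume that the strata cover exactly the base of $G$. For a general very ample divisor $D$, the statement $(b_{k-1})$ applies to the kernel and cokernel of $G\to G(D)$. This proves invariance under twists.

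Let $G_0=\bigoplus_S\gr^F\IC_{\overline S}$, formed with the Hodge filtrations. It is admissible with the same base, and its support contains $\Lambda$. The sheaf $G_0\otimes H^{\otimes m}$ is the associated graded of the polarisable Hodge module $\bigoplus_S\IC_{\overline S}\otimes\bV^{\otimes m}$. By strictness, its Higgs cohomology has the same dimension as the Betti cohomology, which is $O(r^m)$. By the Kodaira--Saito theorem, the Higgs cohomology vanishes for $i>0$ after an ample twist \cite{Sai90,Sch16}. So $(a_k)$ holds for all twists of $G_0$, and then for $G$ by d\'evissage.

\medskip
\textbf{Step 2:} $(a_k)$ and $(b_{k-1})$ imply $(b_k)$. By d\'evissage it suffices to treat $G=\sO_C$, where $C$ is the closure of $T^*_SX|_{Y\cap S}$ and $Y\subseteq D$ is irreducible, of dimension at most $k$, with generic point in the stratum $S$. Fix $i$ and put $c=\delta^i(G)<\infty$.

Let $\mathfrak t\subseteq\mathfrak t_X$ be the fibres of $T_S$ and $T_X$ at the generic point of $Y$. Let $J$ be a finite dimensional nilpotent representation of the commutative Lie algebra $\mathfrak t$ over $\C(Y)$. Extend $\Sym\mathfrak t_X\otimes_{\Sym\mathfrak t}J$ to a coherent sheaf supported on $C$, and let $\psi(J)$ be its $\delta^i$. By $(b_{k-1})$ this does not depend on the extension. The function $\psi$ is subadditive, so $\psi(J)\le c\dim J$.

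If $J$ is the generic fibre of a vector bundle $\mathcal J$ on $Y$ with a nilpotent $\Sym T_X$-module structure, then $G\otimes\mathcal J$ is such an extension. Hence $\psi(J)=c\dim J$ for sums of copies of $H^{\otimes m}$, and by subadditivity also for their subquotients. But $H$ gives a faithful representation of the vector group $\mathfrak t$ and has a trivial summand, so every $J$ is such a subquotient. Thus $\psi(J)=c\dim J$ for all $J$.

Now let $\mathcal J_l=\bigoplus_{0\le j<l}\sO_D(jD)$ for $l\le\infty$, with $T_X$ acting through $T_X|_D\to\sO_D(D)$. The sheaf $G'=G\otimes\mathcal J_\infty$ is the direct image of the structure sheaf under the addition map $C\times_DT^*_DX\to T^*X$. By transversality this map is finite, and its image is conormal to the strata cut by $D$. So $G'$ is coherent and admissible with base $Y$. The exact sequence
\[0\to G'(lD)\to G'\to G\otimes\mathcal J_l\to0\]
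and $(a_k)$ give $lc\le\delta^i(G')+\delta^{i+1}(G')<\infty$ for all $l$. Hence $c=0$.

\medskip
\textbf{Step 3:} Write $\sP=\DR(\sM)$ and choose a good filtration on $\sM$. Then $\gr\sM$ is admissible. The spectral sequence of the filtered de Rham complex gives $\limsup r^{-m}h^i(\sP\otimes\bV^{\otimes m})\le\delta^i(\gr\sM)=0$ for $i>0$. The case $i<0$ follows by Verdier duality, as $\bV$ is self-dual.
\end{proof}

\section{Degeneration of flat connections}

Let $O=\C[[\hbar^{1/k}]]$ for some $k$; we enlarge $k$ when necessary. An \textsl{$\hbar$-connection} is a vector bundle $\sC$ on $X_O=X\otimes_\C O$ with an operator $\nabla\colon\sC\to\Omega^1_X\otimes\sC$ such that $\hbar^{-1}\nabla$ is a flat connection on $\sC[\hbar^{-1}]$. By GAGA and Grothendieck's existence theorem, it suffices to give compatible analytic data modulo all powers of $\hbar$. The harmonic metric on $(E,\theta)$ gives the holomorphic family $(\bar\partial+\hbar\theta^*,\ \hbar\partial+\theta)$. Its completion at $\hbar=0$ is an $\hbar$-connection $\sE$ reducing to $(E,\theta)$.

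\subsection{Lattices}
Let $\sM$ be a holonomic $\sD_X$-module, generated by a coherent $\sO_X$-submodule $G$. Put $\sD_O=\sD_{X_O/O}$ and
\[\sN(\sC)\coloneqq\sD_O\cdot(G\otimes\sC)\subseteq\sM\otimes\sC[\hbar^{-1}].\]
This is a coherent $\sD_O$-module without $\hbar$-torsion, and inverting $\hbar$ gives back the right side. Lattices of this kind are studied in \cite{DGS11,KS12}.

\begin{lemma}\label{lem:lattice}
Let $\sN$ be a coherent $\sD_O$-module without $\hbar$-torsion such that $\sN[\hbar^{-1}]$ is holonomic. Then $\sN/\hbar\sN$ is a holonomic $\sD_X$-module, and the algebraic de Rham cohomology of $\sN$ is a perfect complex over $O$.
\end{lemma}

\begin{proof}
The first claim is local, so after a closed embedding we may work with the Weyl algebra in $m$ variables. A finite set of generators and the Bernstein filtration define a filtration of $\sN$ whose $j$-th step is a free $O$-module. Its rank is at most a constant times $j^m$, since $\sN[\hbar^{-1}]$ is holonomic. The induced good filtration of $\sN/\hbar\sN$ satisfies the same bound. For the second claim, resolve $\sN$ by modules induced from coherent sheaves and use properness of $X$.
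\end{proof}

We can now remove the rigidity assumption from Proposition \ref{prop:rigidvan}.

\begin{proposition}\label{prop:van}
For every perverse sheaf $\sP$ on $X$ and every $\varepsilon>0$, there is a non-zero local system $\bL$, defined over $\overline\Q$, with $\sum_{i\ne0}h^i(\sP\otimes\bL)\le\varepsilon\rk\bL$.
\end{proposition}

\begin{proof}
The inequality is a Zariski open condition on the representation variety, so it suffices to find $\bL$ over $\C$. Spread out $\sE\otimes\bK$ to a family of flat bundles $\bL_t$ over an irreducible variety $T$, with $\operatorname{Spec}\bK\to T$ dominant. For very general $t_1,t_2,\dots\in T$ put
\[\gamma^i(\sP)\coloneqq\limsup_{u\to\infty}\ \limsup_{m\to\infty}\ e^{-u}r^{-m}\,h^i\big(\sP\otimes\bL_{t_1}\otimes\dots\otimes\bL_{t_u}\otimes\bV^{\otimes m}\big).\]
We show that $\gamma^i(\sP)=0$ for $i\ne0$, by induction on $\dim\Supp\sP$. We may assume that $\sP$ is simple, with support $Z$. If $Z$ is rigid, the inner limit is zero by Proposition \ref{prop:rigidvan}.

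Suppose that $Z$ is not rigid. Let $U\subseteq Z$ be a smooth affine dense open set on which $\sP$ is a shifted local system. Let $\sN_U\subseteq\sE|_U[\hbar^{-1}]$ be the submodule generated by $\sE|_U$ under differential operators. After shrinking $U$, its reduction $\sN_U/\hbar\sN_U$ is a flat bundle of some rank $e_0$; here $O=\C[[\hbar]]$. We claim that $e_0<e$. At the generic point of $\{\hbar=0\}$, the module $\sN_U$ is torsion-free of rank $e$ over a discrete valuation ring. So $e_0\le e$, and equality forces it to be finitely generated. In that case the operators $(\hbar^{-1}\nabla_v)^j$ would have bounded poles for every vector field $v$. Then $\theta$ would be nilpotent on $Z$, contrary to Lemma \ref{lem:sheet}.

Fix $i\ne0$, and let $c$ be the supremum of $\gamma^i(\IC(\sigma))/\rk\sigma$ over all non-zero local systems $\sigma$ on $U$. It is finite. Indeed, $\IC(\sigma)$ is a quotient of the $!$-extension and a subobject of the $*$-extension, and the kernel and cokernel have smaller support. By induction, $\gamma^i(\IC(\sigma))$ is bounded by $\gamma^i$ of the former for $i>0$ and of the latter for $i<0$. The Betti numbers of a local system on $U$ are at most a constant times its rank.

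Write $\IC(\sigma)=\DR(\sM)$ with $\sM$ regular holonomic. Choose $G\subseteq\sM$ so that, away from $Z\setminus U$, it is the subsheaf killed by the ideal of $U$. Let $\sN=\sN(\sE)$ and $\sP'=\DR(\sN/\hbar\sN)$. Then $\sP'$ is a perverse sheaf on $Z$. Away from $Z\setminus U$, the module $\sN$ is the direct image of $\sigma\otimes\sN_U$, so $\sP'|_U$ is a shifted local system of rank $e_0\rk\sigma$. Apply Lemma \ref{lem:lattice} and semicontinuity to the twists of $\sN$ by flat bundles $\bL$. This gives $h^i(\IC(\sigma)\otimes\bL\otimes\bL_t)\le h^i(\sP'\otimes\bL)$ for very general $t$. Together with the induction hypothesis, we get
\[e\,\gamma^i(\IC(\sigma))\le\gamma^i(\sP')\le c\,e_0\rk\sigma.\]
So $ec\le e_0c$, and $c=0$.
\end{proof}

\subsection{Lifting to the spectral variety}
We call a $\bK$-complex or a $\bK$-local system \textsl{integral} if it is obtained by extension of scalars from a constructible complex, resp.\ a local system, of $O$-modules. The simple constituents of the perverse cohomology of an integral complex are integral.

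\begin{proposition}\label{prop:lift}
For every $\sF\in D^b_c(X)$ there is an integral complex $\widetilde\sF\in D^b_c(\Sigma,\bK)$, perverse if $\sF$ is, with the following properties.
\begin{enumerate}
\item $\widetilde\sF$ is supported on $p^{-1}(\Supp\sF)$, and $\widetilde\sF_\xi\neq0$ whenever $\sF_{p(\xi)}\ne0$.
\item For every integral local system $\sL$ on $\Sigma$ there is a local system $\bL$ on $X$, of rank $e^2\rk\sL$, with $h^i(\widetilde\sF\otimes\sL)=h^i(\sF\otimes\bL)$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1:} We attach a constructible complex to each $\hbar$-connection $\sC$. By \cite{Bei87}, $\sF=\DR(\sM^\bullet)$ for a bounded complex of holonomic modules. If $\sF$ is perverse we take a single module. Choose generating subsheaves $G^j\subseteq\sM^j$ forming a subcomplex. We obtain a complex of lattices $\sN^\bullet=\sN^\bullet(\sC)$, and we set
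\[\Psi(\sC)\coloneqq R\varprojlim_m\DR(\sN^\bullet/\hbar^m\sN^\bullet)^{\mathrm{an}}.\]
Each $\DR(\sN^j/\hbar^m\sN^j)$ is an iterated extension of $\DR(\sN^j/\hbar\sN^j)$, which is perverse by Lemma \ref{lem:lattice}. So they are all constructible for one Whitney stratification, and their sections over small balls form compatible systems of perfect complexes. Therefore $\Psi(\sC)$ is a constructible complex of $O$-modules, and it is perverse if $\sF$ is. Outside $\Supp\sF$ the cohomology of $\sN^\bullet$ is killed by a power of $\hbar$, so $\Psi(\sC)\otimes\bK$ vanishes there.

By GAGA and Lemma \ref{lem:lattice},
\[H^i(X,\Psi(\sC))\otimes\bK=H^i\big(X_\bK,\DR(\sM^\bullet\otimes\sC\otimes\bK)\big).\]
Choose an isomorphism $\bK\simeq\C$ over a countable field of definition of $X$ and $\sM^\bullet$. It identifies the right side with $H^i(X,\sF\otimes\bL)$ for a local system $\bL$ of rank $\rk\sC$.

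At a point of $X$, the local rings of $X_O$ and of $\sO_X^{\mathrm{an}}[[\hbar^{1/k}]]$ are Noetherian with the same completion \cite[Chapter 1]{KS12}. So the second is flat over the first. Hence $\sN^j(\sC)$ may be formed in the analytic setting, as the submodule generated by $G^j\otimes\sC$. It follows that the inverse system defining $\Psi(\sC)$ is an $O$-linear functor of $\sC$ which is local in the analytic topology. For the trivial $\hbar$-connection it gives $\sF\otimes O$.

\medskip
\textbf{Step 2:} We decompose $\sE$ locally. On a small neighbourhood of $x\in X$ we have $E=\bigoplus_{\xi\in p^{-1}(x)}E_\xi$, where the summands have disjoint spectra. For $\xi\ne\xi'$, the Higgs complex of $\mathcal Hom(E_\xi,E_{\xi'})$ is exact. Suppose that the connection matrix of $\sE$ is block diagonal up to some order in $\hbar$. By flatness, its next off-diagonal term is a cocycle in these complexes, so a gauge transformation removes it. Thus the decomposition lifts to $\sE=\bigoplus\sE_\xi$. The lift is unique by exactness in degree zero. In other words, the sheaf of rings $p_*\C_\Sigma$ acts on $(\sE,\nabla)$.

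\medskip
\textbf{Step 3:} Let $p_*\C_\Sigma$ act on $\sE^\vee\otimes\sE$ through the second factor. As $p$ is finite, modules over $p_*\C_\Sigma$ are the same as sheaves on $\Sigma$. By Step 1 we therefore have $\Psi(\sE^\vee\otimes\sE)=p_*\widetilde\sF_O$ for a complex $\widetilde\sF_O$ on $\Sigma$. It is constructible, and perverse if $\sF$ is, because this holds for its finite direct image. Put $\widetilde\sF=\widetilde\sF_O\otimes\bK$.

The identity of $\sE_\xi$ and the trace split off a trivial summand of $\sE^\vee\otimes\sE_\xi$. So $\sF_{p(\xi)}\otimes\bK$ is a summand of $\widetilde\sF_\xi$, which proves (1). Let $\sL_O$ be a local system of free $O$-modules on $\Sigma$. Then $\sE'=\sE\otimes_{p_*O_\Sigma}p_*\sL_O$ is an $\hbar$-connection, and $\Psi(\sE^\vee\otimes\sE')=p_*(\widetilde\sF_O\otimes\sL_O)$. This proves (2).
\end{proof}

\section{Proofs of the main results}

\subsection{The Albanese map of the spectral variety}
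In this section we replace $\Sigma$ by its connected component containing $\Sigma_0$. Since $\Sigma$ need not be normal, its Albanese map is only defined on a covering space.

Let $Y\to\Sigma$ and $Y_1\to Y\times_\Sigma Y$ be resolutions of all irreducible components. Let $A$ be the cokernel of the difference of the two maps $\Alb(Y_1)\to\Alb(Y)$, where $\Alb$ denotes the product over connected components. Base points give a map $Y\to A$ whose two pullbacks to $Y\times_\Sigma Y$ differ by a locally constant function. So it is constant on the connected components of the fibres of $Y\to\Sigma$. After subtracting these constants, it descends to a continuous map near any given point of $\Sigma$.

These local maps differ by translations. They define a homomorphism $\pi_1(\Sigma)\to A$, with image $\Pi$, and a $\Pi$-equivariant map
\[\alpha\colon\Sigma'\to A\]
on the corresponding covering $\Sigma'\to\Sigma$. Dividing $A$ by the torsion of $\Pi$, we may assume $\Pi\simeq\Z^s$.

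Let $Z$ be the normalisation of an irreducible subvariety of $\Sigma$. It is dominated by a projective variety mapping to $Y$, so $\pi_1(Z)$ has finite, hence trivial, image in $\Pi$. Thus $\alpha$ induces a morphism $Z\to A$, unique up to translation. The pullback of $\lambda$ to $Y$ comes from $A$. So Lemma \ref{lem:sheet} gives:
\begin{equation}\label{eq:fibres}
\text{if $Z$ maps into $\Sigma_0$, then the components of the fibres of $Z\to A$ have rigid images in $X$.}
\end{equation}

Let $\sK\in D^b_c(\Sigma,\bK)$, and fix a Whitney stratification adapted to $\sK$ and to the constituents of its perverse cohomology. Lift each stratum to $\Sigma'$ and take the union of the closures of these lifts. Let $\Sigma_R$ be the union of the translates of this compact set by $\{1,\dots,R\}^s$. It consists of $R^s+o(R^s)$ lifts of each stratum. Put $\sG_R=R\alpha_*(\sK|_{\Sigma_R})$ and
\[\mu^j(\sK)\coloneqq\limsup_{R\to\infty}R^{-s}\,\big|\CC(\pH^j\sG_R)\big|,\]
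where $|\cdot|$ is the sum of the multiplicities. The numbers $\mu^j$ satisfy the inequalities given by long exact sequences.

Suppose that $\sK$ is the direct image of a complex $\sK'$ on $Z$ as above. Then $\sG_R$ is the direct sum of $R^s+o(R^s)$ translates of $R\alpha_*\sK'$ and of $o(R^s)$ translates of complexes from a finite list. Hence
\begin{equation}\label{eq:mu}
\mu^j(\sK)=\big|\CC(\pH^jR\alpha_*\sK')\big|.
\end{equation}

\begin{proposition}\label{prop:folner}
If $\sK$ is integral and $\mu^j(\sK)>0$ for some $j$, then $H^*(\Sigma,\sK\otimes\sL)\ne0$ for some integral rank one local system $\sL$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We find an integral character $\kappa$ of $A$ for which the cohomology of $\sG_R\otimes\kappa$ is not $o(R^s)$. The complex $\sG_R$ is an iterated extension of one complex for each stratum $S$, and this complex is a direct sum of translates of $R\alpha_!(\sK|_S)$. So the perverse cohomology sheaves of $\sG_R$ have socle filtrations of bounded length. Their simple constituents are translates of finitely many integral perverse sheaves $\sQ_i$, and their number is at most a constant times $R^s$. Thus $\sG_R$ is an iterated extension, from subobject to quotient, of
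\[\mathcal S_{R,1}[-j_1],\ \dots,\ \mathcal S_{R,u}[-j_u],\qquad j_1\le\dots\le j_u,\]
where the $\mathcal S_{R,k}$ are semisimple perverse sheaves, and $u$ and the $j_k$ do not depend on $R$.

Along a subsequence, the number of translates of $\sQ_i$ in $\mathcal S_{R,k}$, divided by $R^s$, converges to a number $n_{ik}$. By hypothesis we can arrange that not all $n_{ik}$ vanish. Call $\sQ_i$ \textsl{frequent} if $n_{ik}>0$ for some $k$. Choose a frequent $\sQ_i$ for which the number $b$ of Theorem \ref{thm:simple} is minimal. As $\sQ_i$ is integral, so is $\kappa_0|_B$. Hence integral characters are Zariski dense in $\sV(A,\sQ_i)$; let $\kappa$ be a general one.

By minimality of $b$, the coset of any frequent sheaf either equals $\sV(A,\sQ_i)$ or misses $\kappa$. So its cohomology twisted by $\kappa$ either has lowest degree $-b$ or is zero. Let $k$ be the first index such that $n_{i'k}>0$ for some $\sQ_{i'}$ of the former kind. The $k$-th piece contributes at least a positive multiple of $R^s$ in degree $j_k-b$. The earlier pieces contribute $o(R^s)$ in all degrees, and the later ones contribute $o(R^s)$ in degree $j_k-b-1$. Therefore $h^{j_k-b}(\sG_R\otimes\kappa)$ is not $o(R^s)$.

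\medskip
\textbf{Step 2:} The preimage of $\Pi$ in the universal cover of $A$ is isomorphic to $\pi_1(A)\oplus\Pi$. So $\alpha^*\kappa$ descends to an integral local system $\sL$ on $\Sigma$. Suppose that $H^*(\Sigma,\sK\otimes\sL)=0$. Choose a triangulation adapted to the strata. The compactly supported cochains of $\sK\otimes\sL$ on $\Sigma'$ form a bounded complex of finite free $\bK[\Pi]$-modules. It is exact at the trivial character of $\Pi$, hence over the fraction field.

For a matrix over $\bK[\Z^s]$, the rank of its truncation to a cube of side $R$ is $R^s$ times its rank, up to $o(R^s)$. So the cohomology of $\sK\otimes\sL$ on $\Sigma_R$ has dimension $o(R^s)$. This cohomology is $H^*(A,\sG_R\otimes\kappa)$, which contradicts Step 1.
\end{proof}

\subsection{The twisted equality}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Let $\sF\ne0$, and let $\sP_0,\dots,\sP_v$ be the simple constituents of the perverse cohomology sheaves of $\widetilde\sF$, listed with repetition. By Proposition \ref{prop:lift}(1), some irreducible component of $\Supp\widetilde\sF$ lies in $\Sigma_0$. So we may assume that $\sP_0$ is supported on $\Sigma_0$. Say it occurs in $\pH^{j_0}\widetilde\sF$.

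Lift $\sP_k$ to the normalisation of its support and apply Lemma \ref{lem:morse} to $\alpha$. Let $\sQ_k$ be the direct image on $X$ of the sum of the resulting perverse sheaves. By \eqref{eq:mu},
\[\mu^j(\sP_k\otimes p^*\bL)=h^j(\sQ_k\otimes\bL)\]
for every local system $\bL$ on $X$. The sheaf $\sQ_0$ is non-zero, and by \eqref{eq:fibres} it is supported on rigid subvarieties. Hence $\chi(\sQ_0)\ge1$ by Proposition \ref{prop:positive}. By Proposition \ref{prop:van} we can choose $\bL$ over $\overline\Q$ with
\[\sum_k\sum_{j\ne0}h^j(\sQ_k\otimes\bL)\le\tfrac13\rk\bL.\]
Then $h^0(\sQ_0\otimes\bL)\ge\frac23\rk\bL$.

Write $\widetilde\sF$ as an iterated extension of $\sK'$, $\sP_0[-j_0]$ and $\sK''$, from subobject to quotient, with $\sK'$ in perverse degrees $\le j_0$ and $\sK''$ in perverse degrees $\ge j_0$. Then
\[\mu^{j_0}(\widetilde\sF\otimes p^*\bL)\ge\mu^0(\sP_0\otimes p^*\bL)-\mu^{j_0+1}(\sK'\otimes p^*\bL)-\mu^{j_0-1}(\sK''\otimes p^*\bL)\ge\tfrac13\rk\bL.\]
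Proposition \ref{prop:folner} gives an integral $\sL$ with $H^*(\Sigma,\widetilde\sF\otimes p^*\bL\otimes\sL)\ne0$. Extend $\sL$ trivially to the other connected components of the spectral variety, and apply Proposition \ref{prop:lift}(2) to $p^*\bL\otimes\sL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:phi} we have $\sT(X,\sF\otimes\bL)\subseteq W(X,\sF)$ for all $\bL$. Conversely, let $\omega\in W(X,\sF)$. Then $\phi_\omega\sF\ne0$, so Theorem \ref{thm:detect} gives $\bL$ with $H^*(X,\phi_\omega\sF\otimes\bL)\ne0$. Passing to a constituent, we may take $\bL$ irreducible. Then $Ra_*\phi_\omega(\sF\otimes\bL)\ne0$, which means $\omega\in\sT(X,\sF\otimes\bL)$.

So the Zariski closed set $W(X,\sF)$ is the union of the sets $\sT(X,\sF\otimes\bL)$ with $\bL$ irreducible. Their components are the spaces of 1-forms on quotients of $\Alb(X)$, and there are only countably many of those. Hence each irreducible component of $W(X,\sF)$ lies in a single $\sT(X,\sF\otimes\bL_i)$. Take $\bL=\bigoplus_i\bL_i$.
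\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aomoto}]
Apply Theorem \ref{thm:main} to $\C_X$. Replace $\bL$ by $\bigoplus_i\bL\otimes\kappa_i$, with one $\kappa_i$ from each component of $\sV(X,\bL)$. Then $W(X)$ is the $(1,0)$-part of the tangent cone of $\sV(X,\bL)$ at the trivial character. For semisimple $\bL$, this cone is the locus where the Aomoto complex is not exact \cite[Theorem 1.4]{BW15}.

If $X$ fibres over the circle, then some holomorphic 1-form has exact Aomoto complexes for all semisimple local systems \cite[Theorem 1]{CKSW26}, so it has no zeros. The converse holds on every compact K\"ahler manifold by Tischler's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:untwisted}}

\begin{proposition}\label{prop:abelian}
Let $\sP\ne0$ be a perverse sheaf on $X$ with $\chi(\sP)=0$. Then there is a non-constant morphism from an Abelian variety to $\Supp\sP$.
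\end{proposition}

\begin{proof}
We use induction on $d=\dim\Supp\sP$, noting that $d>0$. We have $\chi(\widetilde\sP)=e^2\chi(\sP)=0$, so all constituents of $\widetilde\sP$ have Euler characteristic zero by Theorem \ref{thm:DW}. Choose one with $d$-dimensional support contained in $\Sigma_0$, and lift it to a perverse sheaf $\sQ$ on the normalisation $Z$ of its support. After a translation, replace $A$ by the Abelian subvariety generated by the differences of points of $\alpha(Z)$. By induction we are done if $Z$, or a finite \'etale cover of it, carries a non-zero perverse sheaf with $\chi=0$ and support of dimension less than $d$.

\medskip
\textsl{Case I: $\alpha\colon Z\to A$ is not generically finite.} Let $\Delta$ be the monodromy group of $\bV$ on a component of a general fibre of a resolution of $Z$. It is normal in the monodromy group of $Z$. By \eqref{eq:fibres} and Proposition \ref{prop:VHS}, $\Delta$ is infinite and its $\Z$-span is discrete. It is not virtually Abelian, since a virtually Abelian VHS has bounded monodromy.

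The $\C$-span of $\Delta$ therefore defines a sub-local system of $\End\bV$ on $Z$ with infinite discrete monodromy. Being a summand of a complex VHS, it underlies one on the resolution \cite{Sim92}. The period map is constant on the fibres of the resolution, so it descends to $Z$. Pass to a finite \'etale cover on which the monodromy is torsion-free. By Proposition \ref{prop:positive}(1) and Theorem \ref{thm:DW}, the restriction of $\sQ$ to a general fibre of this non-constant map has $\chi=0$. We conclude by induction.

\medskip
\textsl{Case II: $\alpha$ is generically finite.} For $0\ne\omega\in H^0(A,\Omega_A^1)$, the perverse sheaf $\phi_{\alpha^*\omega}\sQ$ has $\chi=0$ and smaller support. So we may assume that it vanishes for all such $\omega$. Then $\SS(R\alpha_*\sQ)$ is the zero section. Hence $\alpha$ is surjective and $R\alpha_*\sQ$ has locally constant cohomology.

Ramification over a divisor of $A$ would give this direct image non-trivial local monodromy. By purity, the Stein factorisation of $\alpha$ is therefore \'etale over $A$, so it is an Abelian variety. The birational morphism from $Z$ to it is an isomorphism, because $Z$ is finite over $X$ and so contains no rational curve.
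\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:untwisted}]
(2)$\Rightarrow$(1): Let $\omega\in W(X,\sP)$ and put $\sQ=\phi_\omega\sP\ne0$. Restrict $\sQ$ to the fibre of $a$ over a general point of a component of $a(\Supp\sQ)$. Up to a shift we get a non-zero perverse sheaf, and its Euler characteristic is non-zero by Proposition \ref{prop:abelian}. So $Ra_*\sQ\ne0$, and $\omega\in\sT(X,\sP)$ by \eqref{eq:phi}.

(1)$\Rightarrow$(2): Let $g\colon B\to X$ be a non-constant morphism from an Abelian variety with $a\circ g$ constant. Replacing $B$ by a quotient, we may assume that $g$ is finite. Take a non-trivial character $\kappa$ of $B$ and put $\sP=g_*\kappa[\dim B]$. Every element of $\Char^0(X)$ is trivial on $B$, so $\sT(X,\sP)$ is empty. But $0\in W(X,\sP)$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:examples}

\begin{example}\label{ex:kuga}
Let $X\to C$ be the universal Abelian surface over a compact quaternionic Shimura curve of sufficiently high level. The group $\pi_1(X)=\Z^4\rtimes\pi_1(C)$ embeds in $\mathrm{GL}_5(\Z)$. This representation is large, since the universal cover of $X$ is Stein.

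Let $B$ be a fibre and let $\bL$ be any local system on $X$. The characters occurring in $\bL|_B$ have finite orbits under $\pi_1(C)$. Every finite index subgroup of $\pi_1(C)$ has finite coinvariants on $\Z^4$, so these characters are torsion. Hence, if $\sP=\kappa[2]$ for a non-torsion character $\kappa$ of $B$, then $H^*(X,\sP\otimes\bL)=0$ for all $\bL$. So Theorems \ref{thm:main} and \ref{thm:detect} fail on $X$.
\end{example}

\begin{example}\label{ex:fake}
Let $X$ be a fake projective plane. It is a ball quotient, so it has a large semisimple local system and satisfies condition (2) of Theorem \ref{thm:untwisted}. Let $\sK$ be the cone of an ample class $\C_X\to\C_X[2]$. As $X$ has the rational cohomology of $\mathbb P^2$, the space $H^i(X,\sK)$ is one dimensional for $i=-2,3$ and zero otherwise.

Choose points $x\ne y$. Projection from the stalk gives a map $\sK\to\C_y[2]$ which is an isomorphism on $H^{-2}$. Let $\sK'$ be its fibre. The generator of $H^3_{\{x\}}(\sK')=H^4_{\{x\}}(\C_X)$ gives a map $\C_x[-3]\to\sK'$ which is an isomorphism on global cohomology. Its cone $\sF$ is non-zero and has no cohomology. Since $b_1(X)=0$, we get $W(X,\sF)=\{0\}$ and $\sT(X,\sF)=\emptyset$. So for complexes the twist in Theorem \ref{thm:main} is needed even when $X$ contains no Abelian variety.
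\end{example}

\end{document}
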